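# The distance to the cuspidal spectrum and a converse theorem on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pi$ be a product of unitary generic local representations of $GL(n)$ over a number field. Under a convergence hypothesis, we prove an exact formula for the distance from $\Pi$ to the cuspidal spectrum, measured at all unramified places at once: if the distance is $d$, then the largest squared correlation of a quasi-Maass form of $\Pi$ with an automorphic function is $e^{-d^2}$. We also prove that $\Pi$ is automorphic as soon as one first moment of its twisted $L$-functions agrees asymptotically with the dual moment. No individual twist needs an analytic continuation or a functional equation, and nothing is assumed towards the Ramanujan conjecture.

## 1. Introduction

The converse theorems of Cogdell and Piatetski-Shapiro [CPS1, CPS2] deduce automorphy from the functional equations of twisted $L$-functions. For $GL(2)$, recent work weakens the assumptions on the root numbers [AK] or studies how far the twists can be removed [BLZ]. Venkatesh [Ve] found another proof for $GL(2)$ through the trace formula, which Booker, Farmer and Lee [BFL] extended to arbitrary level. Blomer and Leung [BL] carried the method to $GL(3)$, assuming the Ramanujan bound, and explained why their computation stops there. In all these works the functional equations are exact and are imposed one twist at a time.

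Sarnak asked how to decide whether given local representations are close to those of a cusp form. Lee [Lee] attached a quasi-Maass form to unramified local data over $\mathbb Q$. Under a non-vanishing hypothesis, she bounded the distance to a cusp form, at finitely many places, by the failure of this function to be automorphic.

This leaves two questions. What does the failure of automorphy measure exactly? And can the functional equations be nearly true for a representation that is not automorphic? We answer both for every $n\ge2$, over every number field, and with arbitrary ramification.

### 1.1. Quasi-Maass forms and the distance

Let $k$ be a number field with adele ring $\mathbb A$, and let $G=GL(n)$. We write $G(\mathbb A)=\mathbb R_+\times G^1$, where $\mathbb R_+$ lies diagonally in the archimedean centre and $|\det|=1$ on $G^1$. Put $[G]=\mathbb R_+G(k)\backslash G(\mathbb A)$.

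Let $N$ be the upper unipotent subgroup. A nontrivial character $\psi$ of $k\backslash\mathbb A$ gives the character $\psi(u_{12}+\dots+u_{n-1,n})$ of $[N]=N(k)\backslash N(\mathbb A)$. Let $e_1,\dots,e_n$ be the standard row vectors. Let $P$ be the group of matrices with last row $e_n$, and $P'$ the group with first column ${}^te_1$.

Throughout, $\Pi=\otimes'_v\Pi_v$, where each $\Pi_v$ is irreducible, unitary and generic, and almost all are unramified. We assume that the central character is trivial on $k^\times$. After a twist by $|\det|^{it}$ it is also trivial on $\mathbb R_+$.

**Definition 1.1 (Quasi-Maass form).** For a smooth vector $\xi\in\Pi$ with Whittaker function $W=W_\xi$, the quasi-Maass form and its dual are
$$U_\xi(g)=\sum_{\gamma\in N(k)\backslash P(k)}W(\gamma g),\qquad V_\xi(g)=\sum_{\gamma\in N(k)\backslash P'(k)}W(\gamma g).$$
We usually omit the subscript.

Fix a finite set $S$ containing the archimedean places and the places where $\Pi$ or $\psi$ is ramified. If $\pi$ is unramified at $v$ with Satake parameters $\alpha_1,\dots,\alpha_n$, put $a_\pi(v,j)=\sum_i\alpha_i^j$.

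**Definition 1.2 (Distance).** For $\pi$ unramified outside $S$, let
$$d_S(\Pi,\pi)^2=\sum_{v\notin S}\sum_{j\ge1}\frac{|a_\Pi(v,j)-a_\pi(v,j)|^2}{j\,q_v^{\,j}}.$$

This is a version for $GL(n)$ of the pretentious distance of Granville and Soundararajan [GS].

A *datum* is a pair $(\xi,\Phi)$ with the following properties.

- The vector $\xi\in\Pi$ is nonzero, $K$-finite, and spherical outside $S$.
- The function $\Phi\in C_c^\infty(\mathbb A^n)$ is nonnegative, and its component at each $v\notin S$ is the characteristic function of $\mathcal O_v^n$.
- We have $\int\Phi=1$, for the measure giving $k^n$ covolume one.

For $X>0$ and $x\in k^n$, put
$$\Phi_X(x,g)=X^{-1}\Phi(z^{-1}xg),\qquad\text{where } z\in\mathbb R_+,\quad |z|^n=X|\det g|,$$
and define
$$(F_1,F_2)_X=\int_{P(k)\backslash G^1}F_1(g)\overline{F_2(g)}\,\Phi_X(e_n,g)\,dg .$$
For $n=2$ and $k=\mathbb Q$, this is an average over closed horocycles at height about $1/X$. If $F\in C_c^\infty([G])$, then $(F,F)_X\to\|F\|^2$ as $X\to\infty$. Writing $d^\times X=dX/X$, we set
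$$\operatorname{Cor}_S(\Pi)=\sup_{\xi,\Phi,F}\ \limsup_{\varepsilon\to0^+}\frac{\int_0^\infty|(U,F)_X|^2X^{-\varepsilon}d^\times X}{\|F\|^2\int_0^\infty(U,U)_X\,X^{-\varepsilon}d^\times X}.$$
The supremum is over all data and all nonzero $F\in C_c^\infty([G])$.

**Theorem 1.3 (Distance formula).** *Assume that the Euler product $L^S(\sigma,\Pi\times\overline\Pi)$ converges for $\sigma>1$ and tends to infinity as $\sigma\to1$. Then at most one unitary cuspidal representation $\pi$ of $G(\mathbb A)$, unramified outside $S$, has $d_S(\Pi,\pi)<\infty$. If there is one, then*
$$\operatorname{Cor}_S(\Pi)=\exp\left(-d_S(\Pi,\pi)^2\right).$$
*If there is none, then $\operatorname{Cor}_S(\Pi)=0$.*

The hypothesis holds, for example, if the $\Pi_v$ are tempered and $\sum_v|a_\Pi(v,1)|^2/q_v$ diverges. Thus any positive correlation, however small, singles out a unique cusp form. The correlation is $1$ exactly when $\Pi$ agrees with a cuspidal representation outside $S$.

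### 1.2. A converse theorem on average

Put $m=n-1$. Let $\tau$ run through the generic spectrum of $L^2(GL(m,k)\backslash GL(m,\mathbb A)^1)$, with spectral measure $d\tau$. Let $\varphi$ run through an orthonormal basis of cusp forms or Eisenstein series for $\tau$, and let $W^-_\varphi$ be its $\psi^{-1}$-Whittaker coefficient. For a smooth vector $\eta\in\Pi$ and $\operatorname{Re}s$ large,
$$\int_{N_m(\mathbb A)\backslash GL(m,\mathbb A)}W_\eta\begin{pmatrix}0&h\\1&0\end{pmatrix}W^-_\varphi(h)|\det h|^{s-\frac12}dh=\Lambda(s,\Pi\times\tau)H_{\eta,\varphi}(s).$$
Here $\Lambda$ is the complete $L$-function and $H_{\eta,\varphi}$ is entire [JPSS, J]. For $\sigma$ large, define the smoothed sums
$$J(\eta,\varphi)=\frac1{2\pi i}\int_{(\sigma)}\Lambda(s,\Pi\times\tau)H_{\eta,\varphi}(s)\,ds,$$
$$J^\vee(\eta,\varphi)=\frac1{2\pi i}\int_{(1-\sigma)}\epsilon(s,\Pi\times\tau)\Lambda(1-s,\widetilde\Pi\times\widetilde\tau)H_{\eta,\varphi}(s)\,ds .$$
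Both use only absolutely convergent Euler products. If $\Lambda(s,\Pi\times\tau)$ is entire, is bounded in vertical strips and satisfies its functional equation, then $J=J^\vee$.

Let $R\subset N$ consist of the matrices whose off-diagonal entries lie in the first row. Given a datum and $g\in G(\mathbb A)$, take the test vector
$$\eta=\sum_{q\in k^\times}\int_{R(\mathbb A)}\Phi_X(qe_1,rg)\,\overline{\psi(r)}\ \Pi(rg)\xi\,dr. \tag{1.1}$$
The sum is finite and the integrand has compact support. Define the first moment, with Kuznetsov weights, by
$$M_X(g)=\int\sum_\varphi\overline{W^-_\varphi(1)}\,J(\eta,\varphi)\,d\tau .$$
Define $M^\vee_X(g)$ in the same way, with $J^\vee$ in place of $J$.

For $k=\mathbb Q$ and fixed $g$, the family consists of twists whose conductor divides a fixed multiple of some $q\ll X^{1/n}$. If also $n=2$, then $M_X$ is essentially the sum of Kloosterman sums against the coefficients of $\Pi$ that occurs in [Ve]. Lemma 2.3 shows that $M_X^\vee(g)\to W(g)$, so the expected main term has size one. Let $\|g\|$ be the adelic height, recalled in §2.1.

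**Theorem 1.4 (Converse theorem on average).** *Let $(\xi,\Phi)$ be a single datum, with $\xi$ and $\Phi$ factorizable. Assume that $\Phi_v$ is supported in $\{x_1\ne0\}$ at two finite places $v\in S$ where $\xi_v$ is spherical and $\psi_v$ is unramified. Suppose that there are $\delta>0$ and a sequence $X\to\infty$ such that*
$$|M_X(g)-M^\vee_X(g)|\le X^{-\delta}\qquad\text{whenever }\|g\|\le X^\delta. \tag{1.2}$$
*Then $\Pi$ is automorphic.*

Over $\mathbb Q$, the condition on $\Phi$ is met by taking the moduli $q$ coprime to two fixed good primes. If $\Pi$ is cuspidal, then $M_X=M_X^\vee$.

Under the Rankin–Selberg bound we need no rate of convergence, and we can also describe the opposite extreme. For $f\in C_c^\infty(G^1)$, write $M_X(f)=\int M_X(g)f(g)\,dg$, and define $M_X^\vee(f)$ and $W(f)$ likewise.

**Corollary 1.5.** *Assume that $L^S(\sigma,\Pi\times\overline\Pi)\ll(\sigma-1)^{-1}$ for $1<\sigma<2$, and fix a datum.*

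1. *Suppose that no unitary cuspidal representation is at finite distance $d_S$ from $\Pi$. Then, for every $f$,*
$$\varepsilon\int_1^\infty|M_X(f)|^2X^{-\varepsilon}d^\times X\to0\qquad(\varepsilon\to0^+),$$
*although $M_X^\vee(f)\to W(f)$.*
2. *The representation $\Pi$ is cuspidal automorphic if and only if, for every $f$,*
$$\varepsilon\int_1^\infty\big(M_X(f)-M_X^\vee(f)\big)X^{-\varepsilon}d^\times X\to0\qquad(\varepsilon\to0^+).$$

**Remark 1.6.** In Theorem 1.4 individual twists may have poles, wrong root numbers, or no continuation. Only their total contribution matters. There are two limitations. We average over twists of rank $n-1$, whereas exact functional equations up to rank $n-2$ suffice for $n\ge3$ [CPS2]. Also, our results are asymptotic and do not give a finite algorithm for Sarnak's problem.

The proofs have two ingredients. The first is an automorphic lifting of $U$ by a Poincaré series, which is a representation-theoretic form of Venkatesh's method. The second is a local operator taken from the Bernstein–Zelevinsky filtration. In Theorem 1.4 it takes the place of the annihilating operator of [LV, Lee], and it is combined with weak approximation as in [CPS2]. In Theorem 1.3 it removes Euler factors, and its norm produces the distance. The resulting dichotomy is modelled on the theorems of Delange and Halász on multiplicative functions and of Kakutani on product measures.

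## 2. Quasi-Maass forms and the annihilating operator

### 2.1. Preliminaries

Write $G_v=G(k_v)$, and similarly for subgroups. Let $K=\prod K_v$ be the standard maximal compact subgroup. Put $\|g\|=\prod_v\|g\|_v$, where $\|g\|_v$ is the maximum of $1$ and the absolute values of the entries of $g$ and $g^{-1}$. The letter $c$ denotes an exponent that may change from line to line.

For an automorphic function $F$, let $W_F(g)=\int_{[N]}F(ug)\overline{\psi(u)}\,du$. A function $\mu\in C_c^\infty(G_v)$ acts by $\mu F(g)=\int\mu(h)F(gh)\,dh$. At $v\notin S$, the integral points of each group have volume one.

We use the following known results.

**(A)** Let $\pi_v$ be irreducible, unitary and generic. Restriction of Whittaker functions to $P_v$ identifies its Hilbert space with $L^2(N_v\backslash P_v,\psi)$, isometrically up to a scalar [Be, Ba]. The local $GL(n)\times GL(n)$ integrals of two such representations converge absolutely for $\operatorname{Re}s\ge1$ [JS].

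An irreducible unramified representation is generic if and only if no ratio $\alpha_i/\alpha_j$ equals $q_v$. If it is generic and unitary, then $|\alpha_i|<q_v^{1/2}$ [JS].

**(B)** Let $v\notin S$, with uniformizer $\varpi$, and let $\delta_B$ be the modulus character of the Borel subgroup. For a dominant weight $\lambda$, let $S_\lambda$ be the Hecke operator whose Satake transform is the Schur polynomial $s_\lambda$. If a function $w$ on $G_v$ is left $(N_v,\psi)$-equivariant and right $K_v$-invariant, then
$$w(\varpi^\lambda)=\delta_B^{1/2}(\varpi^\lambda)\,(S_\lambda w)(1),\tag{2.1}$$
and $w$ vanishes at the non-dominant weights.

For Hecke eigenfunctions this is Shintani's formula [Shi]. The general case follows because the difference of the two sides is a fixed finite combination of values $w(\varpi^{\lambda'})$, and the Schur polynomials are linearly independent.

Cauchy's identity gives $L_v(s,\Pi\times\overline\pi)=\sum_{\lambda_n\ge0}s_\lambda(\Pi)\overline{s_\lambda(\pi)}q_v^{-s|\lambda|}$. If $\pi_v$ is unitary, generic and unramified and $\sigma\ge1$, then taking logarithms of the Euler factors gives
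$$\frac{|L_v(\sigma,\Pi\times\overline\pi)|^2}{L_v(\sigma,\Pi\times\overline\Pi)L_v(\sigma,\pi\times\overline\pi)}=\exp\Big(-\sum_{j\ge1}\frac{|a_\Pi(v,j)-a_\pi(v,j)|^2}{jq_v^{j\sigma}}\Big).\tag{2.2}$$

**(C)** The space $L^2([G])$ is a countable sum of direct integrals of representations unitarily induced from discrete ones [MW1]. A discrete representation that is not cuspidal has no generic local component [MW2]. Hence the members of the spectrum that are generic outside $S$ are isobaric sums of unitary cuspidal representations. The continuous spectrum contains no Hecke eigenvector, since a given system of eigenvalues occurs at only countably many points of each family.

**(D)** Let $\pi,\pi'$ be isobaric sums of unitary cuspidal representations $\rho$, with multiplicities $m_\rho,m'_\rho$. Then $L^S(s,\pi\times\overline{\pi'})$ converges absolutely for $\operatorname{Re}s>1$ and has order exactly $-\sum m_\rho m'_\rho$ at $s=1$ [JS, Sha]. Since $\sum(m_\rho-m'_\rho)^2>0$ for $\pi\ne\pi'$, formula (2.2) gives
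$$d_S(\pi,\pi')=\infty\qquad\text{if }\pi\ne\pi'.\tag{2.3}$$

**(E)** The irreducible automorphic representations are the constituents of representations induced from cuspidal data. These constituents are the tensor products of local constituents, almost all spherical [La]. The cuspidal datum is determined, up to permutation, by almost all local components [JS].

By (A), (B) and the moderate growth of local Whittaker functions, there is a $B$ such that $DW(g)\ll_D\|g\|^B$ for every $D$ in the universal enveloping algebra.

For $\gamma\in N(k)\backslash P(k)$, write the adelic Iwasawa decomposition as $\gamma=ua\kappa$, and put $h(\gamma)=\|a\|$.

**Lemma 2.1.** *There are $O(Y^c)$ classes $\gamma$ with $h(\gamma)\le Y$. Let $w$ be a smooth left $(N(\mathbb A),\psi)$-equivariant function on $G(\mathbb A)$, right invariant under a compact open subgroup $K'$ of the finite adelic group. Suppose that $|Dw(g)|\le C_DM\|g\|^B$ for all $D$. Then for every $L$,*
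$$w(\gamma g)\ll M\|g\|^{c_L}h(\gamma)^{-L}.$$
*The exponent $c_L$ depends only on $L,B,n,k$. The implied constant depends also on $K'$, $\psi$ and the $C_D$. The same statements hold for $P'$.*

*Proof.* Let $y_i\in\bigwedge^ik^n$ be the exterior product of the last $i$ rows of $\gamma$, and let $t_i=a_{n-i+1}\cdots a_n$. Then $|t_i|_v$ is the $K_v$-invariant norm of $y_i$. The vectors $y_i$ determine $\gamma$ modulo $N(k)$, and their coordinates have height $O(h(\gamma)^n)$. This gives the count.

Put $\rho(a)=\prod_{v,j}\max(1,|a_j/a_{j+1}|_v)$. Since $|a_n|_v=1$ for all $v$, we have $\prod_v\max(1,|t_i|_v)\le\rho(a)^n$. The product formula gives $\prod_v|t_i|_v\ge1$, so the same bound holds for $t_i^{-1}$. Hence $h(\gamma)\le\rho(a)^{2n^2}$.

Right translation by $(\kappa g)^{-1}(1+xE_{j,j+1})(\kappa g)$ multiplies $w(a\kappa g)$ by $\psi(xa_j/a_{j+1})$. So if $w(a\kappa g)\neq0$, then at each finite place $|a_j/a_{j+1}|_v\le C_v\|g\|_v^2$, with $C_v=1$ for almost all $v$. At the archimedean places we differentiate repeatedly in $x$. Together these give
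$$w(a\kappa g)\ll M\|a\|^B\|g\|^{B+cL'}\rho(a)^{-L'}$$
for every $L'$, which proves the bound. The outer automorphism of $G$ preserving $N$ exchanges $P$ and $P'$. ∎

In particular $U$ and $V$ converge absolutely. They and all their derivatives are $O(\|g\|^c)$ with a single exponent $c$. Both have Whittaker coefficient $W$ [CPS1].

### 2.2. Automorphic liftings

For $0\ne x\in k^n$, choose $\gamma_x\in G(k)$ with last row $x$, and put $U_x(g)=U(\gamma_xg)$. This does not depend on the choice.

**Definition 2.2 (Automorphic lifting).** Let
$$A_X(g)=\sum_{x\ne0}U_x(g)\Phi_X(x,g),\qquad E_X(g)=\sum_{x\ne0}\Phi_X(x,g).$$

Both are smooth functions on $[G]$. We use the same definition for any smooth vector and any $\Phi\in C_c^\infty(\mathbb A^n)$.

Counting lattice points gives $E_X(g)\ll\|g\|^c$ for all $X>0$; the sum is empty unless $X^{-1}\ll\|g\|^c$. For $X\ge1$, Poisson summation and a count in the hyperplane $x_1=0$ give
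$$E_X(g)=\int\Phi+O(X^{-1/n}\|g\|^c),\qquad\sum_{x_1=0}|\Phi_X(x,g)|\ll X^{-1/n}\|g\|^c.\tag{2.4}$$
For $x$ in the support of the sum, we can choose $\gamma_x$ with $\|\gamma_x\|\ll(X\|g\|)^c$, by taking standard basis vectors for its other rows. So there is a $B$ such that, for all $D$,
$$DA_X(g)\ll_DX^B\|g\|^B\qquad(X\ge1).\tag{2.5}$$

For Whittaker functions $w,w'$, put
$$[w,w']_X=\int_{N(\mathbb A)\backslash G^1}w(g)\overline{w'(g)}\,\Phi_X(e_n,g)\,dg.$$
Let $F$ be a cusp form or an element of $C_c^\infty([G])$. Unfolding gives
$$\langle A_X,F\rangle=(U,F)_X=[W,W_F]_X.\tag{2.6}$$
Applying Parseval's identity to the columns of $N$ in turn, as in [JS], gives
$$(U,U)_X=[W,W]_X,\qquad[W_F,W_F]_X\le(F,F)_X=\int_{[G]}|F|^2E_X.\tag{2.7}$$
The inequality comes from dropping constant terms, and it is an equality for cusp forms.

Finally, let $W'$ be a Whittaker function of a representation $\pi$, spherical outside $S$ and invariant under $\mathbb R_+$. In the region of absolute convergence,
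$$\int_0^\infty[W,W']_XX^{1-s}d^\times X=\int_{N(\mathbb A)\backslash G(\mathbb A)}W\overline{W'}\,\Phi(e_ng)|\det g|^sdg=Z_S(s;W,W')L^S(s,\Pi\times\overline\pi).\tag{2.8}$$
Here $Z_S$ is the same integral taken over the places in $S$.

**Lemma 2.3.** *For $X\ge1$,*
$$M_X(g)=\int_{[N]}\sum_{x_1\ne0}U_x(ug)\Phi_X(x,ug)\overline{\psi(u)}\,du,\qquad M^\vee_X(g)=W(g)+O(X^{-1/n}\|g\|^c).$$

*Proof.* Put $\iota(h)=\operatorname{diag}(1,h)$. The functions $U_{\eta,e_1}(\iota(h))$ and $V_\eta(\iota(h))$ are left $GL(m,k)$-invariant and rapidly decreasing for fixed $|\det h|$. Their integrals against $\varphi(h)|\det h|^{s-1/2}$ are the integrands of $J$ and $J^\vee$, by unfolding and the local functional equations [CPS1].

By Mellin inversion, $J$ and $J^\vee$ are therefore their integrals against $\varphi$ over $|\det h|=1$. So the expression defining $M_X(g)$ is the spectral expansion of
$$\int_{[N_m]}U_{\eta,e_1}(\iota(u))\overline{\psi(u)}\,du,\tag{2.9}$$
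and the same holds for $M^\vee_X(g)$ with $V_\eta$.

Every $x$ with $x_1\ne0$ is uniquely $qe_1r$ with $q\in k^\times$ and $r\in R(k)$, and then $U_x(g)=U_{e_1}(rg)$. Moreover $N=R\rtimes\iota(N_m)$, and $\iota(N_m)$ fixes $e_1$ and $\psi|_R$. In the integral of the lemma, the sum over $R(k)$ thus unfolds to an integral over $R(\mathbb A)$. By (1.1) the result is (2.9).

Since $V$ is left $R(k)$-invariant, the same computation gives
$$M_X^\vee(g)=\int_{[N]}V(ug)\sum_{x_1\ne0}\Phi_X(x,ug)\,\overline{\psi(u)}\,du.$$
Now apply (2.4). ∎

### 2.3. The annihilating operator

**Lemma 2.4.** *Let $v$ be finite, let $C\subset G_v$ be a compact open subgroup, and let $f$ lie in the compact induction $\operatorname{ind}_{N_v}^{P_v}\psi$. There is a right $C$-invariant $\mu\in C_c^\infty(G_v)$, supported in $P_vC$, with the following properties. For every $C$-fixed vector $x$ in a smooth representation of $G_v$, and every $p\in P_v$:*

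1. *$\ell(p\mu x)=f(p)\ell(x)$ if $\ell$ is a $\psi$-Whittaker functional;*
2. *$\ell(p\mu x)=0$ if $\ell$ is a functional invariant under the unipotent radical of a proper standard parabolic subgroup.*

*The same holds with $P'$ in place of $P$.*

*Proof.* Let $\mathcal V=C_c^\infty(P_vC/C)$, a smooth $P_v$-module under left translation. Write $[\,\cdot\,]$ for the projection to the twisted Jacquet module $\mathcal V_{N_v,\psi}$.

Let $\mathcal V_0$ be the bottom term of the Bernstein–Zelevinsky filtration [BZ, §3]. The map $\mu\mapsto(p\mapsto[p\mu])$ is an isomorphism from $\mathcal V_0$ onto $\operatorname{ind}_{N_v}^{P_v}\mathcal V_{N_v,\psi}$, and all proper Jacquet modules of $\mathcal V_0$ vanish.

Let $e$ be the characteristic function of $C$ divided by its volume, and let $\mu\in\mathcal V_0$ correspond to $p\mapsto f(p)[e]$. The functional $\mu'\mapsto\ell(\mu'x)$ factors through $\mathcal V_{N_v,\psi}$ in case 1, and through a proper Jacquet module in case 2. ∎

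Let $F$ be a smooth right $C$-invariant automorphic function, and suppose that $g_v=1$. By property 2, the function $p\mapsto\mu F(pg)$ on $P(k)\backslash P(\mathbb A)$ has zero constant term along the unipotent radical of every proper standard parabolic subgroup. The Fourier expansion of Piatetski-Shapiro and Shalika therefore applies to it:
$$\mu F(g)=\sum_{\gamma\in N(k)\backslash P(k)}W_{\mu F}(\gamma g)\qquad(g_v=1).\tag{2.10}$$
We use this only when Lemma 2.1 gives absolute convergence. The same formula holds for $P'$.

## 3. Proofs

### 3.1. Proof of Theorem 1.3

Uniqueness follows from (2.3) and the triangle inequality. For a datum $(\xi,\Phi)$, put
$$\mathcal N(\varepsilon)=\int_0^\infty(U,U)_XX^{-\varepsilon}d^\times X=Z_S(1+\varepsilon;W,W)\,L^S(1+\varepsilon,\Pi\times\overline\Pi).$$
By (A), the first factor has a finite positive limit, so $\mathcal N(\varepsilon)\to\infty$. A range $X\le X_0$ contributes $O(1)$ and is therefore negligible.

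For any other smooth vector and any nonnegative $\Phi'\in C_c^\infty(\mathbb A^n)$, the corresponding integral $\mathcal N'(\varepsilon)$ is $O(\mathcal N(\varepsilon))$, because only finitely many local factors change.

**Step 1: a limit of the liftings.** Fix a datum and $F_0\in C_c^\infty([G])$ of norm one. Let $\operatorname{LIM}$ be an ultrafilter limit as $\varepsilon\to0$ that realizes the upper limit in the definition of $\operatorname{Cor}_S$.

Consider the measurable functions $b$ on $(0,\infty)$ with $\int|b|^2X^{-\varepsilon}d^\times X=O(\mathcal N(\varepsilon))$, with the seminorm
$$\|b\|^2=\operatorname{LIM}\ \mathcal N(\varepsilon)^{-1}\int_0^\infty|b(X)|^2X^{-\varepsilon}d^\times X.$$
The dilations $\theta_ab(X)=b(X/a)$ act unitarily on the associated Hilbert space. Let $\mathcal H$ be the closed subspace of vectors $b$ for which $a\mapsto\theta_ab$ is continuous.

Put $b_F(X)=\langle A_X,F\rangle$. Let $F_1,\dots,F_r\in C_c^\infty([G])$ be orthonormal and supported in a compact set $\Omega$. The inequalities of Bessel and Cauchy–Schwarz give
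$$\sum_i|b_{F_i}(X)|^2\le\int_\Omega|A_X|^2\le(U,U)_X\,\sup_\Omega E_X.\tag{3.1}$$
By (2.4), it follows that $\sum_i\|b_{F_i}\|^2\le1$.

Dilating $X$ by $a$ amounts to rescaling $\Phi$. As $a\to1$, this changes $\Phi$ by at most $o(1)\Phi''$ for a fixed $\Phi''\in C_c^\infty(\mathbb A^n)$. The estimate (3.1), applied to the difference, shows that $b_F\in\mathcal H$.

Thus $F\mapsto b_F$ is a Hilbert–Schmidt map. Equivalently, there is a vector
$$\mathbf A\in\mathcal H\otimes L^2([G])\qquad\text{with}\qquad\langle\mathbf A,F\rangle=b_F,\quad\|\mathbf A\|\le1 .$$
It is fixed by $K^S=\prod_{v\notin S}K_v$. For another pair $(\xi',\Phi')$ with $\Phi'\ge0$, the same argument, with the same $\mathcal H$, gives a vector $\mathbf A'$ satisfying
$$\|\mathbf A'\|^2\le\Big(\int\Phi'\Big)\operatorname{LIM}\frac{\mathcal N'(\varepsilon)}{\mathcal N(\varepsilon)}.\tag{3.2}$$

**Step 2: removing Euler factors.** Let $T$ be a finite set of places outside $S$, and write $L_T=\prod_{v\in T}L_v$. For $v\in T$, let $f_v$ be the function supported on $N_vP(\mathcal O_v)$ with $f_v(u\kappa)=\psi(u)$. Let $\mu_v$ be given by Lemma 2.4 with $C=K_v$ and $f=f_v$.

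Choose $l\ge1$ such that $\mu_v$ is left invariant under the principal congruence subgroup $K(\varpi^l)$. Let $K_1(\varpi^l)\subset K_v$ be the subgroup with last row congruent to $e_n$ modulo $\varpi^l$. Let $\Phi'_v$ be the characteristic function of $e_n+\varpi^l\mathcal O_v^n$ divided by $\operatorname{vol}K_1(\varpi^l)$. Then $\int\Phi'_v=1-q_v^{-n}$.

Put $\mu=\otimes_{v\in T}\mu_v$ and $c_T=\prod_{v\in T}(1-q_v^{-n})$, and let $\Phi'$ agree with $\Phi$ outside $T$.

Let $w,w'$ be Whittaker functions that are spherical at $T$. The support of $\Phi'_v(e_ng)$ is $P_vK(\varpi^l)$. By property 1, on this set $\mu_vw$ is supported on $N_vK_1(\varpi^l)$, and on $K_1(\varpi^l)$ it equals the value of $w$ at $g_v=1$. Hence
$$[\mu w,\mu w']_{X,\Phi'}=[w,w']^T_X,\tag{3.3}$$
where the superscript means that the integral is taken only over the places outside $T$.

Let $\mathbf A'$ be attached to $(\mu\xi,\Phi')$. By (3.3) and (2.8), $\mathcal N'(\varepsilon)=\mathcal N(\varepsilon)/L_T(1+\varepsilon,\Pi\times\overline\Pi)$. So (3.2) gives
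$$\|\mathbf A'\|^2\le c_T\,L_T(1,\Pi\times\overline\Pi)^{-1}.$$

The operator $\mu_v^*\mu_v$ lies in the spherical Hecke algebra. We compute it on a tempered unramified $\pi_v$, whose spherical Whittaker function $w$ has $w(1)=1$. The restriction of $\mu_vw$ to $P_v$ is $f_v$, which has norm one. On the other hand,
$$\int_{N_v\backslash P_v}|w|^2=\sum_{\lambda_n=0}|s_\lambda(\pi)|^2q_v^{-|\lambda|}=(1-q_v^{-n})L_v(1,\pi\times\overline\pi).$$
By (A), the eigenvalue of $\mu_v^*\mu_v$ is the reciprocal of this number. Tempered parameters are Zariski dense, so $\mu^*\mu=c_T^{-1}\mathcal K$, where $\mathcal K$ is the Hecke operator with Satake transform
$$\mathcal K(\pi)=\prod_{v\in T}\prod_{i,j}\big(1-\alpha_{v,i}\alpha_{v,j}^{-1}q_v^{-1}\big).$$
For unitary $\pi$, this equals $L_T(1,\pi\times\overline\pi)^{-1}$ if $\pi$ is generic at every place of $T$, and it vanishes otherwise. By the polar decomposition of $\mu$, there is a $K^S$-fixed vector $\mathbf B$ with
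$$\mu^*\mathbf A'=\mathcal K^{1/2}\mathbf B,\qquad\|\mathbf B\|^2\le L_T(1,\Pi\times\overline\Pi)^{-1}.\tag{3.4}$$

**Step 3: restoring them.** Let $F\in C_c^\infty([G])$ be $K^S$-fixed. Let $\lambda=(\lambda_v)_{v\in T}$ run over dominant weights with nonnegative entries, and put $q_\lambda=\prod q_v^{|\lambda_v|}$. The Iwasawa decomposition at $T$, together with (2.1) and (2.6), gives
$$b_F(X)=\sum_\lambda s_\lambda(\Pi)\,q_\lambda^{-1}\,[W,W_{S_\lambda F}]^T_{X/q_\lambda}.$$
By Cauchy–Schwarz, the squared modulus of the part with $q_\lambda>Y$ is at most
$$[W_F,W_F]_X\sum_{q_\lambda>Y}|s_\lambda(\Pi)|^2q_\lambda^{-1}[W,W]^T_{X/q_\lambda}.$$
The first factor is bounded, by (2.7). So this part has squared seminorm $O\big(\sum_{q_\lambda>Y}|s_\lambda(\Pi)|^2/q_\lambda\big)$. This tends to zero as $Y\to\infty$, because the full series converges to $L_T(1,\Pi\times\overline\Pi)$.

Using (3.3) and (3.4), we obtain in $\mathcal H$
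$$\langle\mathbf A,F\rangle=\lim_{Y\to\infty}\Big\langle\sum_{q_\lambda\le Y}s_\lambda(\Pi)\,q_\lambda^{-1}\,\big(\theta_{q_\lambda}\otimes S_\lambda^*\mathcal K^{1/2}\big)\mathbf B,\ F\Big\rangle.\tag{3.5}$$

Now apply the spectral theorem to the dilations and the Hecke operators outside $S$. A point of the joint spectrum is a pair $(t,\pi)$, where $\theta_a$ acts by $a^{-it}$ and $\pi=(\pi_v)_{v\notin S}$ is unitary and unramified. Put $\pi_t=\pi\otimes|\det|^{-it}$. The operator in (3.5) is multiplication by
$$\mathcal K(\pi)^{1/2}\sum_{q_\lambda\le Y}s_\lambda(\Pi)\overline{s_\lambda(\pi_t)}\,q_\lambda^{-1}.$$
This vanishes unless $\pi$ is generic at $T$. In the generic case it is bounded by $L_T(1,\Pi\times\overline\Pi)^{1/2}$, by Cauchy–Schwarz, and it converges to
$$\mathfrak m(t,\pi)=L_T(1,\Pi\times\overline{\pi_t})\,L_T(1,\pi\times\overline\pi)^{-1/2}.$$
Set $\mathfrak m=0$ at the other points. Dominated convergence gives $\mathbf A=\mathfrak m\mathbf B$.

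Let $\nu$ be the spectral measure of $\mathbf A$. We have shown that $\nu$-almost every $\pi$ is generic at $T$, and that $\int|\mathfrak m|^{-2}d\nu\le\|\mathbf B\|^2$. By (2.2) and (3.4),
$$\int\exp\Big(\sum_{v\in T}\sum_{j\ge1}\frac{|a_\Pi(v,j)-a_{\pi_t}(v,j)|^2}{jq_v^{\,j}}\Big)\,d\nu(t,\pi)\le1.$$
The measure $\nu$ does not depend on $T$. Letting $T$ increase, we obtain by monotone convergence
$$\int\exp\big(d_S(\Pi,\pi_t)^2\big)\,d\nu(t,\pi)\le1.\tag{3.6}$$

**Step 4: the upper bound.** Suppose that $\mathbf A\ne0$. By (C) and (3.6), for $\nu$-almost every point, $\pi_t$ comes from a unitary isobaric representation at finite distance from $\Pi$. By (2.3) there is only one such representation. It determines $t$, since $\mathbb R_+$ acts trivially on $\pi$.

So $\nu$ is a point mass. By (C), the corresponding $\pi$ is cuspidal. Now (3.6) gives
$$\|b_{F_0}\|^2\le\|\mathbf A\|^2\le\exp\big(-d_S(\Pi,\pi_t)^2\big).$$
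The left side is the upper limit in the definition of $\operatorname{Cor}_S$. This proves the upper bound. It also proves that $\operatorname{Cor}_S(\Pi)=0$ when no cuspidal representation is at finite distance.

**Step 5: the lower bound.** Let $\pi_t$ be cuspidal with $d=d_S(\Pi,\pi_t)<\infty$, where $\mathbb R_+$ acts trivially on $\pi$. Let $\phi\in\pi$ be a $K^S$-fixed cusp form of norm one. Put
$$b(X)=(U,\phi)_X,\qquad\mathcal N_\phi(\varepsilon)=\int_0^\infty(\phi,\phi)_XX^{-\varepsilon}d^\times X.$$
By (2.4) and (2.7), $\varepsilon\mathcal N_\phi(\varepsilon)\to1$. Cauchy–Schwarz gives
$$\int_1^\infty|b|^2X^{-\varepsilon}d^\times X\ge\varepsilon\Big|\int_1^\infty b(X)X^{-\varepsilon-it}d^\times X\Big|^2.$$
Up to $O(1)$, the last integral is (2.8) at $s=1+\varepsilon+it$. Divide by $\mathcal N(\varepsilon)$, replace the factor $\varepsilon$ by $1/\mathcal N_\phi(\varepsilon)$, and use (2.2). We find
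$$\liminf_{\varepsilon\to0}\frac{\int|b|^2X^{-\varepsilon}d^\times X}{\mathcal N(\varepsilon)}\ge e^{-d^2}\,\frac{|Z_S(1+it;W,W_\phi)|^2}{Z_S(1;W,W)\,Z_S(1;W_\phi,W_\phi)}.\tag{3.7}$$

Up to a constant depending only on the measures, $Z_S(1+it;w,w')=\int\Phi_S(x)\beta(x)\,dx$, where
$$\beta(e_ng)=\int_{N_S\backslash P_S}w(pg)\overline{w'(pg)}\,|\det pg|^{it}\,dp.$$
By (A), $\beta$ is continuous. Let the support of $\Phi_S$ shrink to $e_n$. The last quotient in (3.7) then tends to the squared cosine of the angle between $W|\det|^{it}$ and $W_\phi$ in $L^2(N_S\backslash P_S,\psi)$. By (A), the $K$-finite vectors of $\Pi_S$ are dense in this space. So the quotient can be made arbitrarily close to $1$ by the choice of $\xi$.

Finally, approximate $\phi$ in $L^2$ by $F\in C_c^\infty([G])$. We have
$$|(U,F-\phi)_X|^2\le(U,U)_X\int_{[G]}|F-\phi|^2E_X.$$
The last integral is bounded and tends to $\|F-\phi\|^2$ as $X\to\infty$. Hence $\operatorname{Cor}_S(\Pi)\ge e^{-d^2}$. ∎

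### 3.2. Proof of Theorem 1.4

Let $X$ run through the given sequence, and let $v$ be one of the two given places. Write $\mathbb A^v$ for the adeles away from $v$. Choose a compact open subgroup $C\subset G_v$ fixing $\xi_v$ and $\Phi_v$. Apply Lemma 2.4 for $P'$, with any $f$ satisfying $f(1)=1$, and put $F_X=\mu A_X$.

**Step 1: the Whittaker coefficient.** Suppose that $g_v\in P'_vC$ and $u\in N(\mathbb A)$. Right multiplication by $P'_v$ preserves the first coordinate of a row vector, and $\Phi_v$ is $C$-invariant. So $\Phi_X(x,ug)=0$ when $x_1=0$, and Lemma 2.3 gives $W_{A_X}(g)=M_X(g)$. By (1.2) and Lemma 2.3,
$$W_{A_X}(g)=W(g)+O\big(X^{-\delta}+X^{-1/n}\|g\|^c\big)\qquad(g_v\in P'_vC,\ \|g\|\le X^\delta).\tag{3.8}$$

**Step 2: convergence.** Let $g$ lie in a compact subset of $G(\mathbb A^v)$. By (2.10),
$$F_X(g)-V_{\mu\xi}(g)=\sum_{\gamma\in N(k)\backslash P'(k)}\int\mu(y)\,(W_{A_X}-W)(\gamma gy)\,dy.$$
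Here $(\gamma gy)_v\in P'_vC$. Moreover, $\gamma gy$ has height $O(h(\gamma))$ after left translation by an element of $N(\mathbb A)$.

Take $0<\delta'<\delta$. By Lemma 2.1 and (3.8), the terms with $h(\gamma)\le X^{\delta'}$ contribute
$$O\big(X^{c\delta'}(X^{-\delta}+X^{-1/n})\big).$$
By Lemma 2.1 and (2.5), the remaining terms contribute $O_L(X^{B-\delta'(L-c)})$ for every large $L$. Choose $\delta'$ small and then $L$ large. It follows that $F_X\to V_{\mu\xi}$ locally uniformly on $G(\mathbb A^v)$.

Let $C'$ be a compact open subgroup under which $\mu$ is left invariant. Each $F_X$ is left $G(k)$-invariant and right $C'$-invariant. Weak approximation gives
$$G(\mathbb A)=G(k)\,G(\mathbb A^v)\,C'.\tag{3.9}$$
A compact set is covered by finitely many rational translates of the open set $G(\mathbb A^v)C'$. So $F_X$ converges locally uniformly on all of $G(\mathbb A)$. The limit $F$ is left $G(k)$-invariant and equals $V_{\mu\xi}$ on $G(\mathbb A^v)C'$.

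**Step 3: automorphy.** The set $G(\mathbb A^v)C'$ is stable under archimedean translations. By (3.9), $F$ therefore inherits from $V_{\mu\xi}$ its smoothness, its $K$-finiteness, its finiteness under the centre of the enveloping algebra, and its moderate growth. So $F$ is an automorphic form.

For $g\in G(\mathbb A^v)$, formula (3.8) and property 1 give $W_F(g)=W_{\mu\xi}(g)=W(g)$. The spherical Whittaker function at $v$ does not vanish at $1$, so $F\ne0$.

Let $\mathcal M$ be the module generated by $F$ under the Hecke algebra of $G(\mathbb A^v)$. By (3.9), restriction to $G(\mathbb A^v)$ is injective on $\mathcal M$. Its image consists of the restrictions of the functions $V_{\xi'\otimes\mu\xi_v}$, with $\xi'$ a $K$-finite vector of $\Pi^v=\otimes_{v'\ne v}\Pi_{v'}$. Since $\Pi^v$ is irreducible, $\mathcal M\cong\Pi^v$.

The module generated by $F$ under the full Hecke algebra is a sum of $G_v$-translates of $\mathcal M$. Any irreducible quotient of it is thus an automorphic representation agreeing with $\Pi$ outside $v$.

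Repeat the argument at the second place. By (E), the two automorphic representations so obtained are constituents of the same induced representation. At every place, $\Pi$ agrees with at least one of them. So $\Pi$ is also a constituent, and it is automorphic by (E). ∎

### 3.3. Proof of Corollary 1.5

Choose $\chi\in C_c^\infty(N(\mathbb A))$ whose left $N(k)$-translates sum to $1$. Given $f$, define $F_f\in C_c^\infty([G])$ by
$$\overline{F_f(g)}=\sum_{\gamma\in G(k)}\int_{N(\mathbb A)}\chi(u)\overline{\psi(u)}f(u^{-1}\gamma g)\,du\qquad(g\in G^1).$$
Then $\langle F,F_f\rangle=\int W_F(g)f(g)\,dg$ for every locally integrable automorphic function $F$.

By Lemma 2.3, $M_X(f)$ differs from $b_{F_f}(X)=\langle A_X,F_f\rangle$ only by the terms with $x_1=0$. Cauchy–Schwarz and (2.4) give
$$|M_X(f)-b_{F_f}(X)|^2\ll X^{-1/n}(U,U)_X.$$
The right side is integrable for $d^\times X$, because $\mathcal N(1/n)<\infty$. So we may replace $M_X(f)$ by $b_{F_f}(X)$ in both statements.

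For (1), suppose first that $\mathcal N(\varepsilon)$ is bounded. Then the claim follows from (3.1). Otherwise Theorem 1.3 gives
$$\int|b_{F_f}|^2X^{-\varepsilon}d^\times X=o(\mathcal N(\varepsilon))=o(1/\varepsilon).$$

For (2), the condition is necessary because $M_X=M_X^\vee$ for cuspidal $\Pi$. Conversely, the condition and Lemma 2.3 give
$$\varepsilon\int_1^\infty b_{F_f}(X)X^{-\varepsilon}d^\times X\to W(f)\qquad\text{for all }f.\tag{3.10}$$
Take an $f$ with $W(f)\ne0$. Cauchy–Schwarz and (3.1) show that $\mathcal N(\varepsilon)\gg1/\varepsilon$, so $\mathcal N(\varepsilon)\asymp1/\varepsilon$.

The construction of §3.1 now applies, and $\mathbf A\neq0$. By Step 4 and multiplicity one, $\mathbf A$ lies in the tensor product of $\mathcal H$ with the Hilbert space of a single cuspidal representation $\pi$.

The characteristic function of $[1,\infty)$ is a nonzero vector of $\mathcal H$. Pairing $\mathbf A$ with it gives a vector $\phi\in\pi$. By (3.10), $W_\phi=\kappa_0W$, where $\kappa_0=\operatorname{LIM}(\varepsilon\mathcal N(\varepsilon))^{-1}>0$. Convolve $\phi$ with a $K$-finite test function that fixes $\xi$. This produces a cusp form in $\pi$ with Whittaker function $\kappa_0W$. Hence $\Pi\cong\pi$. ∎

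## References

[AK] S. Agarwal and M. Krishnamurthy, *A converse theorem for GL(2) over global fields without root numbers*, arXiv:2611.02217.

[Ba] E. M. Baruch, *A proof of Kirillov's conjecture*, Ann. of Math. 158 (2003).

[Be] J. Bernstein, *P-invariant distributions on GL(N) and the classification of unitary representations of GL(N)*, Lecture Notes in Math. 1041 (1984).

[BZ] J. Bernstein and A. Zelevinsky, *Induced representations of reductive p-adic groups I*, Ann. Sci. École Norm. Sup. 10 (1977).

[BL] V. Blomer and W. H. Leung, *A GL(3) converse theorem via a "beyond endoscopy" approach*, arXiv:2401.04037.

[BFL] A. R. Booker, M. Farmer and M. Lee, *An extension of Venkatesh's converse theorem to the Selberg class*, Forum Math. Sigma 11 (2023).

[BLZ] A. R. Booker, M. Lee and N. Zubrilina, *Towards a twistless converse theorem*, arXiv:2611.07921.

[CPS1] J. W. Cogdell and I. I. Piatetski-Shapiro, *Converse theorems for $GL_n$*, Publ. Math. IHÉS 79 (1994).

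[CPS2] J. W. Cogdell and I. I. Piatetski-Shapiro, *Converse theorems for $GL_n$, II*, J. Reine Angew. Math. 507 (1999).

[GS] A. Granville and K. Soundararajan, *Pretentious multiplicative functions and an inequality for the zeta-function*, arXiv:math/0608407.

[J] H. Jacquet, *Archimedean Rankin–Selberg integrals*, Contemp. Math. 489 (2009).

[JPSS] H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, *Rankin–Selberg convolutions*, Amer. J. Math. 105 (1983).

[JS] H. Jacquet and J. Shalika, *On Euler products and the classification of automorphic representations I, II*, Amer. J. Math. 103 (1981).

[La] R. P. Langlands, *On the notion of an automorphic representation*, Proc. Sympos. Pure Math. 33, Part 1 (1979).

[Lee] M. Lee, *Approximate converse theorem*, arXiv preprint (2012).

[LV] E. Lindenstrauss and A. Venkatesh, *Existence and Weyl's law for spherical cusp forms*, GAFA 17 (2007).

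[MW1] C. Mœglin and J.-L. Waldspurger, *Spectral decomposition and Eisenstein series*, Cambridge University Press (1995).

[MW2] C. Mœglin and J.-L. Waldspurger, *Le spectre résiduel de GL(n)*, Ann. Sci. École Norm. Sup. 22 (1989).

[Sha] F. Shahidi, *On certain L-functions*, Amer. J. Math. 103 (1981).

[Shi] T. Shintani, *On an explicit formula for class-1 "Whittaker functions" on $GL_n$ over p-adic fields*, Proc. Japan Acad. 52 (1976).

[Ve] A. Venkatesh, *Limiting forms of the trace formula*, Ph.D. thesis, Princeton University (2002).
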